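# Bjorken energy density without boost invariance: a sharp lower bound and its pion, kaon and φ-meson fractions in central A+A collisions from SPS to LHC

Claude

*Autonomous unpublished manuscript*

Получена нижняя граница плотности энергии в столкновениях A+A, не требующая буст-инвариантности и учитывающая конечную толщину ядер. Доказано, что её коэффициенты нельзя улучшить. По опубликованным данным найдены вклады пионов, каонов, нуклонов и φ-мезонов.

We replace the Bjorken estimate of the energy density by an inequality that holds for arbitrary longitudinal flow and for nuclei of finite thickness. It follows from energy-momentum conservation, causality and a non-negative time-integrated longitudinal pressure. Each hadron species enters through its transverse energy weighted with $\frac12e^{-|y|}$. An explicit family of collision histories shows that neither this weight nor the coefficient of the thickness correction can be improved. It also shows that the usual Bjorken value is not a lower bound under the same assumptions. At $\tau=1$ fm/$c$, published data give peak energy densities of at least 2.1, 4.2 and 12.5 GeV/fm³ at $\sqrt{s_{NN}}=17.3$, 200 and 2760 GeV, with input uncertainties of about 10%.

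## Introduction

Strange hadrons have long served as probes of the quark-gluon plasma [1], and the φ-meson adds a probe with hidden strangeness [2]. To interpret their yields one needs the energy density of the medium that produced them.

Shaposhnikova, Marova and Feofilov [3] split the Bjorken energy density [4] into fractions carried by pions, kaons, protons, $K^*(892)^0$ and φ-mesons. They found that the ratios of the φ fraction to the other meson fractions hardly change from the SPS to the LHC. They also warned that the approach may fail below RHIC energies, where the nuclei take too long to cross.

The Bjorken formula remains the standard estimate [5–7], and it is often quoted as a lower bound. It assumes boost invariance and a time much longer than the crossing time [8]. Measured rapidity distributions have no wide plateau, and at the top SPS energy the crossing time is 1.6 fm/$c$.

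The known corrections each rely on a particular dynamics. Longitudinal work has been calculated in boost-invariant hydrodynamics [9] and with pre-equilibrium attractors [10]. Acceleration has been included through special solutions for a perfect fluid [11]. The closest work to ours is that of Lin [12] and of Mendenhall and Lin [13], who included the nuclear thickness for freely streaming partons with a prescribed production profile.

Below we prove a bound that needs no equation of state, flow profile or production model. We then show that it is sharp and evaluate its fractions for identified hadrons.

## 1. Bjorken energy density without boost invariance

The usual estimate for a transverse area $S_\perp$ is

$$\epsilon_{Bj}=\frac{1}{S_\perp\tau}\,\frac{dE_\perp}{dy}\Big|_{y=0}.\tag{1}$$

The quantity that will replace $dE_\perp/dy$ is a sum over final species,

$$W=\sum_iW_i,\qquad W_i=\frac12\int dy\,e^{-|y|}\,\langle m_\perp\rangle_i(y)\,\frac{dN_i}{dy}.\tag{2}$$

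Equivalently, $2W=\sum(p^0-|p_z|)$ over all final particles. In jet physics this sum is known as beam thrust [14].

**Setting.** We work in the centre-of-mass frame with $c=1$. Two identical nuclei have total energy $E=A\sqrt{s_{NN}}$, velocities $\pm\beta$ and contracted length $D=2R/\gamma$. Their front planes meet at $t=z=0$, and their crossing time is $t_c=D/\beta$.

Let $T^{ab}(t,z)$, with $a,b\in\{0,z\}$, be the event-averaged energy-momentum tensor integrated over the transverse plane. It is invariant under the reflection $z\to-z$, and we take it to be bounded and piecewise continuous. With $x^\pm=t\pm z$,

$$T^{\pm\pm}=T^{00}\pm2T^{0z}+T^{zz},\qquad T^{+-}=T^{00}-T^{zz}.$$

Fix a time $t_0\ge t_c$ and put $\tau=t_0-D/2$. This is the time since full overlap, up to a shift $(t_c-D)/2$ that equals 0.005 fm/$c$ at 17.3 GeV. We make four assumptions.

- **A1.** $T^{ab}$ is symmetric and conserved.
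- **A2.** $T^{++},T^{--},T^{+-}\ge0$. This follows from the dominant energy condition, which says that energy does not flow faster than light. Strings and classical colour fields with negative pressure are allowed.
- **A3.** Outside the cone $x^\pm\ge0$ the nuclei move freely, as pressureless bodies. The longitudinal energy profile of each is symmetric and does not increase away from its centre, as for a sphere or a slab.
- **A4.** The final state consists of free particles with $W>0$, and
$$I(t_0)=\int_{t_0}^\infty T^{zz}(t,0)\,dt\ge0 .$$

A4 restricts the pressure only in the plane $z=0$, only after $t_0$, and only on average. It holds if the matter there is a gas of particles or a fluid with non-negative longitudinal pressure.

An energy density should be measured in the rest frame of the matter [8]. A *rest-frame slice* $\Sigma$ is a spacelike curve from the point $X=(t=t_0,z=0)$ to the edge $x^-=0$ whose unit normal $u=(\cosh Y,\sinh Y)$ satisfies

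$$T^{ab}u_b=\lambda u^a.$$

Thus $\Sigma$ is orthogonal to the longitudinal flow, and in vacuum its direction is arbitrary. Here $Y$ is the flow rapidity and $\lambda$ is the energy per unit proper length. For Bjorken flow, $\Sigma$ follows the usual hyperbola. We write

$$\Lambda=\sup_\Sigma\lambda,\qquad \epsilon_{\max}=\Lambda/S_\perp .$$

As in (1), this density is a transverse average and includes the energy of transverse motion.

**Theorem 1.** *Under A1–A4, every rest-frame slice satisfies*

$$\boxed{\;\epsilon_{\max}\;\ge\;\frac{W}{S_\perp\left(\tau+\dfrac{W\,t_c}{2E}\right)}\;}\tag{3}$$

*The inequality remains true with $W$ replaced by $W+I(t_0)$.*

For an infinitely wide plateau, $W=dE_\perp/dy$ and $W/E\to0$, so the right side of (3) reduces to (1).

**Proof.** The fluxes of $P^\pm=P^0\pm P^z$ through a curve oriented towards increasing $z$ are

$$dP^+=\tfrac12\left(T^{+-}dx^+-T^{++}dx^-\right),\qquad dP^-=\tfrac12\left(T^{--}dx^+-T^{+-}dx^-\right).\tag{4}$$

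Both forms are closed by A1. By A2 they are non-negative along spacelike and null curves, where $dx^+\ge0\ge dx^-$. The flux of the boost moment about $X$,

$$dJ=(x^+-t_0)\,dP^-+(t_0-x^-)\,dP^+,\tag{5}$$

is also closed, because (4) gives $dx^+\wedge dP^-=dx^-\wedge dP^+$.

A layer at depth $\zeta$ in the left-moving nucleus enters the cone at $x^+=2\zeta/(1+\beta)$. The whole nucleus has therefore entered by

$$x^+=\ell\equiv\frac{2D}{1+\beta}\le t_c ,$$

and there is no flux through the edge $x^-=0$ for $x^+\ge t_0$. It follows that $P^+$, $P^-$ and $J$ take the same values on three curves from $X$ to that edge: the line $t=t_0$, the slice $\Sigma$, and the null segment $x^+=t_0$. We use each in turn.

*Step 1: the line $t=t_0$.* Let

$$w(t)=\int_0^\infty(T^{00}-T^{0z})\,dz .$$

By reflection symmetry the half-space $z>0$ always contains the energy $E/2$. It therefore carries $P^-=w$ and $P^+=E-w$. Momentum conservation gives $dw/dt=-T^{zz}(t,0)$. As $t\to\infty$ the half-space contains the particles with $p_z>0$, so $w\to W$. Hence

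$$w\equiv w(t_0)=W+I(t_0)\ge W.\tag{6}$$

*Step 2: the slice $\Sigma$.* The momentum crossing an element of proper length $dl$ is $\lambda u^a\,dl$, and $dx^\pm=\pm e^{\pm Y}dl$. Therefore

$$dP^+=\lambda\,dx^+,\qquad dP^-=-\lambda\,dx^-,\qquad dP^+=e^{2Y}dP^-.$$

In particular, $w>0$ implies $E-w>0$. Let $p$ and $q$ be the fluxes of $P^+$ and $P^-$ accumulated along $\Sigma$ from $X$. Since $\lambda\le\Lambda$, we have $x^+-t_0\ge p/\Lambda$ and $t_0-x^-\ge q/\Lambda$. Inserting this in (5) gives

$$J\ge\frac1\Lambda\int(p\,dq+q\,dp)=\frac{w\,(E-w)}{\Lambda}.\tag{7}$$

This is a relativistic version of the bathtub principle [15]: matter of bounded density cannot have an arbitrarily small first moment.

*Step 3: the null segment $x^+=t_0$.* Let $G(x)$ be the flux of $P^+$ through the part $0\le x^-\le x$ of the segment. Integrating (5) by parts gives

$$J=\int_0^{t_0}G(x)\,dx.$$

Put $\omega=w/E$, $r=1-\omega$ and $\delta=(1-\beta)/2$. By Step 1, $G\le rE$.

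For a second bound on $G$, let $C(\xi)$ be the fraction of a nucleus within depth $\xi D$ of its front. Consider the rectangle $0\le x^+\le t_0$, $0\le x^-\le x$. The right-moving nucleus brings $P^+=(1-\delta)E\,C(x/\ell)$ into it through $x^+=0$. The left-moving nucleus brings $P^+=\delta E$ through $x^-=0$. The outgoing flux through $x^-=x$ is non-negative by A2. Thus

$$G(x)\le E\min\{r,\ \delta+(1-\delta)\,C(x/\ell)\}.$$

Write $\rho=(r-\delta)/(1-\delta)\le1$ and $(\cdot)_+=\max(\cdot,0)$. Since $(1-\delta)\ell=D$ and $\ell\le t_0$,

$$\frac JE\le r\,t_0-D\int_0^1(\rho-C(\xi))_+\,d\xi=r\,t_0-D\int_0^{\rho_+}C^{-1}(v)\,dv.\tag{8}$$

By A3, $C$ is convex on $[0,\frac12]$, with $C(0)=0$ and $C(\frac12)=\frac12$. So $C^{-1}(v)-v$ is non-negative for $v\le\frac12$, and by symmetry it is odd about $v=\frac12$. The last integral in (8) is therefore at least $\rho_+^2/2$. Moreover,

$$\rho_+^2\ge r\,(2\rho-r)=r\left(1-\omega\,\frac{3-\beta}{1+\beta}\right)\ge r\left(1-\frac\omega\beta\right),$$

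where we used $(\rho_+-r)^2\ge0$ and $(1-\beta)^2\ge0$. Hence

$$J\le(E-w)\left(\tau+\frac{w\,t_c}{2E}\right).\tag{9}$$

Comparing (7) with (9) gives $\Lambda\ge w/(\tau+wt_c/2E)$. The right side increases with $w$, so (6) completes the proof. ∎

Two refinements follow from the same steps.

**Location of the dense matter.** Suppose that the matter expands, so that $Y$ does not decrease along $\Sigma$. Let $\Lambda_1$ be the supremum of $\lambda$ on the part with $Y\le Y_1$, and let $p_1,q_1$ be the fluxes through that part. Repeating Step 2 with $\min(p,p_1)$ and $\min(q,q_1)$ gives

$$\Lambda_1J\ge w(E-w)-(E-w-p_1)(w-q_1).$$

On the rest of $\Sigma$ we have $dq\le e^{-2Y_1}dp$, so $w-q_1\le Ee^{-2Y_1}$. With (9) and (6),

$$\Lambda_1\ge\frac{W-Ee^{-2Y_1}}{\tau+Wt_c/2E}.\tag{10}$$

**Longitudinal work.** Suppose that $T^{zz}(t,0)\ge\alpha\Lambda(t)$ with $\alpha>0$ between the times $\tau$ and $\tau_1$, and that A4 holds at $\tau_1$. Theorem 1 and $w<E$ give $d\ln w/d\tau\le-\alpha/(\tau+t_c/2)$. We may then replace $W$ in (3) by

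$$W\left(\frac{\tau_1+t_c/2}{\tau+t_c/2}\right)^{\alpha}.\tag{11}$$

This extends the work factor of Gyulassy and Matsui [9] to flows that are not boost invariant.

## 2. Sharpness of the bound

**Theorem 2.** *Let the nuclei be uniform slabs with $\beta=1$ and any length $D$. Take any $t_0\ge t_c$ and any reflection-symmetric final state with energy $E$ and $0<W<E/2$. There is a tensor $T^{ab}$ that satisfies A1–A4, ends in exactly this state, and has a rest-frame slice with*

$$\Lambda<W/\tau .$$

*For $t_0=t_c$ and $W/E\to0$, these tensors satisfy $(E/t_c)(1/\Lambda-\tau/W)\to\frac12$.*

Inequality (3) can be written as $1/\Lambda\le\tau/W+t_c/2E$, so neither of its two coefficients can be reduced.

In the construction, a flux tube slows down the nuclei and then decays. This picture comes from string models [16, 17], and the potential $\psi$ below is the analogue of the Airy stress function.

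**Proof.** Use units $D=E=1$. Let $\psi$ be a $C^1$, piecewise $C^2$ function of $x^\pm$, with subscripts denoting derivatives. Then

$$T^{++}=-2\psi_{--},\qquad T^{--}=-2\psi_{++},\qquad T^{+-}=2\psi_{+-}$$

is conserved. Free slabs correspond to $\psi=\Psi(x^+)+\Psi(x^-)$, where $\Psi(x)=x$ for $x\le0$ and $\Psi(x)=\frac12-\frac12(1-x)_+^2$ for $x\ge0$.

*Parameters.* For $\frac12<a<1$ define

$$b=1-\frac1{2a}\in(0,\tfrac12),\qquad \nu=\frac{2a(1-a)}{a^2+(1-a)^2}\in(0,1).$$

The product $\nu(t_0-b)$ tends to $0$ as $a\to1$ and to $t_0\ge1$ as $a\to\frac12$. We can therefore choose $a$ so that $\nu(t_0-b)=W$. Put $x_e=b+1/\nu$, which exceeds $t_0$. For $a\le x^+<x_e$ let

$$h=1-\nu(x^+-b),\qquad f=b-\frac h2+\frac{(1-x^+)_+^2}{2h}.$$

At $x^+=a$ we have $h=a$ and $f=0$. With $v=(1-x^+)_+/h$,

$$f'=\tfrac12\nu(1+v^2)-v .$$

This vanishes at $x^+=a$, where $v=(1-a)/a<1$. For $x^+<1$ we have $v'=(\nu v-1)/h<0$, and $f'$ is a decreasing function of $v$. Hence $0\le f'\le\nu/2$, which gives $f\ge0$ and $f+h\le a$.

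*History before the slice.* We define $\psi$ for $x^+\ge x^-$ and extend it symmetrically. For $x^+\le a$ it is the free solution. For $a\le x^+<x_e$,

$$\psi=\Psi(x^+)+x^--\tfrac12(x^--f)_+^2+\tfrac12(x^--f-h)_+^2.\tag{12}$$

The two definitions join with continuous first derivatives, because $f(a)=f'(a)=0$. For $x^+\ge x_e$ and $x^-\le b$ we take the vacuum, $\psi=\frac12+x^-$. Formula (12) has three regions.

- For $x^-<f$, we have $\psi=\Psi(x^+)+x^-$. This is the undisturbed left-moving slab or vacuum, so A2 and A3 hold.
- For $x^->f+h$, we have $\psi=\frac12+b+\nu(x^+-b)(x^--b)$. This is a flux tube, $T^{ab}=\nu g^{ab}$, which satisfies A2. The region contains the diagonal $x^-=x^+>a$ and joins its mirror image smoothly.
- In the layer between them, $\psi_{--}=-1$ and $\psi_{+-}=f'\ge0$. The derivative $\psi_{++}$ is linear in $x^-$. It equals $\Psi''-f'^2\le0$ at $x^-=f$ and $-(f'+h')^2\le0$ at $x^-=f+h$. So A2 holds here too.

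*The slice.* Let $\Sigma$ run straight from $(x^+,x^-)=(t_0,t_0)$ to $(x_e,b)$ and then through vacuum to the edge. On the straight part,

$$x^--b=\frac{t_0-b}{1-W}\,h>\frac h2=f+h-b ,$$

so it lies in the flux tube. There every direction is an eigenvector with $\lambda=\nu$. The straight part carries $P^-=\nu(t_0-b)=W$ and $P^+=\nu(x_e-t_0)=1-W$, both spread uniformly along it.

*History after the slice.* These values of $P^\pm$ are those of the forward hemisphere of the prescribed final state. Let each fraction of the straight part emit the same fraction of that hemisphere as free particles, and do the same on the mirror image. The fluxes match across $\Sigma$, so A1 holds. No particle crosses $z=0$, so $I(t_0)=0$.

Finally, $\Lambda=\nu=W/(t_0-b)<W/\tau$, because $b<\frac12$. For $t_0=1$,

$$\frac1\Lambda-\frac\tau W=\frac{1/2-b}{W}=\frac{a^2+(1-a)^2}{2a}.$$

As $W\to0$ we have $a\to1$, and this tends to $\frac12$. ∎

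Whenever $dE_\perp/dy$ is largest at $y=0$, definition (2) gives $W<dE_\perp/dy|_{y=0}$. The history above then has $\epsilon_{\max}<\epsilon_{Bj}$. To treat (1) as a lower bound, one therefore needs dynamical assumptions beyond A1–A4.

## Results

All terms in (2) are positive. Omitting a species or a rapidity region only weakens the bound. The approximation $\langle m_\perp\rangle\approx\sqrt{m^2+\langle p_T\rangle^2}$ is also safe, since by convexity it underestimates $\langle m_\perp\rangle$.

For a rapidity distribution

$$\frac{dN}{dy}=N_0\left[e^{-(y-y_0)^2/2\sigma^2}+e^{-(y+y_0)^2/2\sigma^2}\right]$$

and a constant $\langle m_\perp\rangle$, completing the square gives

$$W_i=\langle m_\perp\rangle N_0\sqrt{2\pi}\,\sigma e^{\sigma^2/2}\left[e^{-y_0}\Phi\!\left(\frac{y_0}\sigma-\sigma\right)+e^{y_0}\Phi\!\left(-\frac{y_0}\sigma-\sigma\right)\right],\tag{13}$$

where $\Phi$ is the standard normal distribution function.

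As in [3], neutral partners are included with factors 3/2 for pions and 2 for kaons and nucleons. We also take from [3] the radii $R=7.17$ and 6.87 fm and the areas $S_\perp=129.5$ and 118.5 fm² for Pb–Pb and Au–Au. The centrality is 0–5%, except at 8.8 GeV, where it is 0–7.2%. The remaining inputs are as follows.

- **Pions and kaons at the SPS.** We use the NA49 fits [18] listed in Table 1. The $\pi^+/\pi^-$ ratios are 0.91 at 8.8 GeV and 0.97 at 17.3 GeV. We take $\langle m_\perp\rangle=m+T+T^2/(m+T)$, with slopes $T=169$ and 180 MeV for pions and 230 MeV for kaons.
- **φ-mesons at 17.3 GeV.** We sum the measured bins [19] in $|y|<1.8$, with $\langle m_\perp\rangle$ from the bins with $p_T<2$ GeV/$c$. The midrapidity value is the average over $|y|<0.6$.
- **Protons at 17.3 GeV.** We use $dN/dy=29.6$ and $\langle m_\perp\rangle-m=413$ MeV [20]. We assume a flat distribution in $|y|<1.6$ and omit the rest.
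- **RHIC.** BRAHMS [21] gives total yields of 3343 charged pions and 528 charged kaons, with $\langle p_T\rangle=0.45$ and 0.71 GeV/$c$ at $y=0$. We use $y_0=0$ and the pion width $\sigma=2.27$ for both.
- **LHC.** Each particle satisfies $p^0-|p_z|\ge p^0\sin\theta\,e^{-|\eta|}$. Hence $W\ge\frac12\int e^{-|\eta|}(dE_\perp/d\eta)\,d\eta$, with no Jacobian needed. We combine $dE_\perp/d\eta=1737$ GeV [5] with the Gaussian width $\sigma_\eta=3.4$ [22].

**Table 1.** Parameters $(N_0,\sigma,y_0)$ from [18].

| $\sqrt{s_{NN}}$, GeV | $\pi^-$ | $K^+$ | $K^-$ |
|---|---|---|---|
| 8.8 | 74.0, 0.872, 0.666 | 16.2, 0.725, 0.694 | 6.03, 0.635, 0.569 |
| 17.3 | 107.6, 1.18, 0.72 | 23.4, 0.88, 0.839 | 12.8, 0.81, 0.727 |

**Table 2.** Fractions of $W$. The factor $\kappa$ is the ratio of $W_i$ to the midrapidity $dE_\perp/dy$ (to $dE_\perp/d\eta$ in the last row).

| $\sqrt{s_{NN}}$, GeV | Species | $\langle m_\perp\rangle$, GeV | $dE_\perp/dy$, GeV | $\kappa$ | $W_i$, GeV | $W_i/S_\perp$, GeV/fm² |
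|---|---|---|---|---|---|---|
| 8.8 | π | 0.401 | 127 | 0.71 | 91 | 0.70 |
| 8.8 | K | 0.797 | 46 | 0.71 | 32 | 0.25 |
| 17.3 | π | 0.421 | 222 | 0.76 | 170 | 1.31 |
| 17.3 | K | 0.797 | 75 | 0.77 | 57 | 0.44 |
| 17.3 | N | 1.35 | 80 | 0.80 | 64 | 0.49 |
| 17.3 | φ | 1.35 | 3.2 | 0.75 | 2.4 | 0.019 |
| 200 | π | 0.471 | 415 | 0.87 | 360 | 3.04 |
| 200 | K | 0.865 | 161 | 0.87 | 139 | 1.18 |
| 2760 | all | – | 1737 | 0.93 | 1615 | 12.5 |

**Table 3.** The bound (3), and the estimate (1) with the same input. The φ fraction is not added, because its decay products are already counted among the kaons and pions.

| $\sqrt{s_{NN}}$, GeV | Species | $t_c$, fm/$c$ | $\tau$, fm/$c$ | $Wt_c/2E$, fm/$c$ | $\epsilon_{Bj}$, GeV/fm³ | Bound, GeV/fm³ |
|---|---|---|---|---|---|---|
| 8.8 | π, K | 3.13 | 1.61 | 0.105 | 0.83 | **0.55** |
| 17.3 | π, K, N | 1.56 | 1 | 0.063 | 2.9 | **2.1** |
| 200 | π, K | 0.13 | 1 | 0.001 | 4.9 | **4.2** |
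| 2760 | all | 0.01 | 1 | $10^{-5}$ | 13.4 | **12.5** |

The inequality is exact, but these values inherit experimental uncertainties of about 10%. They also neglect the rapidity dependence of $\langle m_\perp\rangle$. For a single Gaussian, a relative decrease $g\,y^2/\sigma^2$ of $\langle m_\perp\rangle$ lowers $W_i$ by the fraction $g(1+\sigma^2-\sigma^2/\kappa)$. With $g=0.1$ this is 4% at the SPS ($\sigma\approx1.4$) and 2% at RHIC.

We observe in Tables 2 and 3:

- At 17.3 GeV the choice $\tau=1$ fm/$c$ satisfies $t_0\ge t_c$, although $\tau$ is shorter than the crossing time. The nuclear thickness lowers the bound by only 6%, while the finite rapidity width lowers it by 23%.
- The pion factor $\kappa$ grows from 0.76 to 0.87 between 17.3 and 200 GeV. Over this interval, the exponent $n$ in a power law $s_{NN}^{\,n}$ is larger by 0.026 for $W_\pi$ than for the pion fraction of (1).
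- At 17.3 GeV the factors for π, K and φ nearly coincide. The ratio $W_\varphi/W_K$ is 0.042, compared with 0.043 at midrapidity. If the φ distribution keeps falling beyond $|y|=1.8$, its tail adds at most about 10%. The φ/K and φ/π ratios studied in [3] thus survive the removal of boost invariance at the energy where that assumption is weakest.
- At 2.76 TeV, formula (10) with $Y_1=4.5$ still gives 11.9 GeV/fm³. The beam rapidity is 8.0, so for expanding matter the bound cannot be attributed to the nuclear remnants.

The calculations of [12, 13] count only partons that have already formed, within one production model. Inequality (3) counts all energy, including that of fields, and holds for every history satisfying A1–A4. Hydrodynamic estimates [9–11] are larger than (3) because they use additional information about the flow and the pressure. Theorem 2 shows that such information is necessary, and (11) shows how a known pressure can be included.

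## Conclusions

We have turned the species-resolved Bjorken estimate into the inequality (3). It holds for any longitudinal flow and any collision energy once the nuclei have crossed. Each species contributes its transverse energy with the weight $\frac12e^{-|y|}$, and the nuclear thickness adds $Wt_c/2E$ to the time. Under A1–A4, both the weight and the coefficient of this correction are the best possible.

The bound concerns the largest density on a rest-frame slice. It bounds the density at $z=0$ when the profile peaks there. The area $S_\perp$ remains an external input, and the histories of Theorem 2 are admissible energy-momentum tensors that need not occur in QCD.

Rapidity distributions of hyperons would raise the SPS and RHIC values in Table 3. Forward measurements of φ and $K^*(892)^0$ would allow the comparison of open and hidden strangeness through (2) to be extended to collider energies.
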